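# The laws of cardinal multiplication for sets of reals under dependent choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krivine built a model of ZF + DC with sets of reals $X_n$ ($n\ge2$) of strictly increasing cardinality such that $X_m\times X_n$ is equipotent with $X_{mn}$. We determine all structures that can replace $(\mathbb N_{\ge2},\cdot,\le)$ in this theorem. Products, injections and surjections can be prescribed simultaneously, subject only to their trivial laws, while $\mathrm{DC}_\kappa$ and choice for well-orderable families hold. We also treat addition. For cardinals satisfying $2\mathfrak x=\mathfrak x$, we characterize the universal laws of sums, products, injections and surjections, and show that sets of reals satisfy no further provable laws. The multiplicative theory is decidable, and the theory with addition is not.

## 1. Introduction

We write $X\le Y$ if $X$ injects into $Y$, $X\le^*Y$ if some subset of $Y$ maps onto $X$, and $X\approx Y$ if there is a bijection. A set, or its cardinal, is *idemmultiple* if $2\times X\approx X$. Reals are elements of $2^\omega$. $\mathrm{DC}_\kappa$ is dependent choice for sequences of length $\kappa$, and $\mathrm{AC_{WO}}$ is choice for well-orderable families.

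### Previous results

Krivine [Kr1, Theorem 5.5] proved that ZF + DC is consistent with the existence of infinite sets of reals $X_n$, $n\geq 2$, such that
$$X_n\le X_{n+1},\qquad X_{n+1}\not\le^*X_n,\qquad X_m\times X_n\approx X_{mn}.$$
He also obtained a strictly decreasing sequence of cardinalities of sets of reals. In [Kr2] he realized a second multiplication table, the join of the countable atomless Boolean algebra. Karagila [Ka3] treated these two tables by symmetric extensions. His version of the first theorem adds $\mathrm{DC}_\kappa+\mathrm{AC_{WO}}$, over a ground model of GCH.

General theorems are known when multiplication is left out.

* Jech and Takahashi embedded any partial order into the cardinals of a model of ZF [J1, Theorem 11.1]. Karagila [Ka1] added $\mathrm{DC}_\kappa$.
* Shen and Zhou [SZ] prescribed $\le$ and $\le^*$ simultaneously in a model of ZF.
* Harrison-Trainor and Kulshreshtha [HK] axiomatized additive cardinality comparison in ZF.

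Ellentuck [E] studied the universal laws of sums and products of Dedekind-finite cardinals. Under DC, those cardinals are all finite.

### New results

A **doubly ordered semigroup** is a commutative semigroup $S$ with a partial order $\le$ and a preorder $\le^*$ such that
$$s\le st,\qquad s\le t\Rightarrow s\le^*t,\qquad s\le t\Rightarrow su\le tu,\qquad s\le^*t\Rightarrow su\le^*tu.$$
A **realization** of $S$ is a family $(X_s)_{s\in S}$ of infinite idemmultiple sets of reals such that
$$X_s\times X_t\approx X_{st},\qquad s\le t\iff X_s\subseteq X_t\iff X_s\le X_t,\qquad s\le^*t\iff X_s\le^*X_t.$$

**Theorem A.** *Let $V\models\mathrm{ZFC}$, let $\kappa$ be an infinite cardinal, and let $S\in V$ be a doubly ordered semigroup of any size. There is a symmetric extension $N\models \mathrm{ZF}+\mathrm{DC}_\kappa+\mathrm{AC_{WO}}$, with the same alephs and cofinalities as $V$, in which $S$ has a realization. Moreover, $N$ satisfies "every countable doubly ordered semigroup has a realization".*

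The hypothesis on $S$ cannot be weakened. In ZF, every nonempty set of nonzero cardinals closed under multiplication is a doubly ordered semigroup. Here are three special cases.

1. Take $(\mathbb Q_{>1},\cdot)$, with both orders the usual one. The sets $X_n$ form Krivine's multiplicative sequence, and the sets $X_{1+1/n}$ in the same family form a strictly decreasing sequence.
2. For any integers $1\le j\le k$, there is a set of reals $X$ such that, for $n\geq1$, we have $X^n\approx X^{n+1}$ exactly when $n\ge k$, while $X^n$ maps onto $X^{n+1}$ exactly when $n\ge j$. Take $\{1,\dots,k\}$ with the operation $\min(m+n,k)$ and the usual order, and put $m\le^*n$ iff $\min(m,j)\le\min(n,j)$.
3. Take a set with a partial order and a preorder containing it. Adjoin a top element and let every product equal it. This gives the Shen–Zhou theorem with sets of reals and with $\mathrm{DC}_\kappa+\mathrm{AC_{WO}}$.

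With addition there are nontrivial laws, such as the classical implication
$$\mathfrak x\mathfrak y\le\mathfrak u+\mathfrak v\ \Longrightarrow\ \mathfrak y\le^*\mathfrak u\ \text{ or }\ \mathfrak x\le\mathfrak v.$$
The following structures account for all such laws of idemmultiple cardinals.

A *semilattice* will mean a join-semilattice with least element $0$. For subsets $A,B$ of a semilattice $L$, put $A\vee B=\{a\vee b:a\in A,\ b\in B\}$ and $A\vee e=A\vee\{e\}$. Let ${\downarrow}B$ be the downward closure of $B$. Define
$$A\preceq B\iff\exists e\in L\ \ A\vee e\subseteq B\vee e,\qquad A\preceq^*B\iff\exists e\in L\ \ A\subseteq{\downarrow}(B\vee e).$$
In both definitions, if $e$ works then so does any larger element. Hence both relations are preorders compatible with $\cup$ and $\vee$. The **cone algebra** $C(L)$ is $(\mathcal P(L),\cup,\vee,\preceq,\preceq^*)$, with $A$ and $B$ identified when $A\preceq B\preceq A$. We regard it as a structure for the language $\{+,\cdot,\le,\le^*\}$.

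**Theorem B.** *Let $V\models\mathrm{ZFC}$, let $\kappa$ be an infinite cardinal, and let $L\in V$ be a semilattice. There is a symmetric extension $N\models \mathrm{ZF}+\mathrm{DC}_\kappa+\mathrm{AC_{WO}}$, with the same alephs and cofinalities, containing a family $(X_A)_{A\in\mathcal P(L)^V}$ of idemmultiple sets of reals such that, in $N$,*
$$X_{A\cup B}=X_A\cup X_B\approx X_A\sqcup X_B,\qquad X_{A\vee B}\approx X_A\times X_B,$$
$$X_A\le X_B\iff A\preceq B,\qquad X_A\le^*X_B\iff A\preceq^*B.$$

The last two theorems concern provability. For them we assume that ZF proves no false $\Sigma^0_1$ sentence. Free variables are understood universally, and an equation abbreviates two inequalities.

**Theorem C.** *For a quantifier-free formula $\psi$ in $\{+,\cdot,\le,\le^*\}$, the following are equivalent.*

1. *$\psi$ holds in every cone algebra.*
2. *ZF proves $\psi$ for all idemmultiple cardinals.*
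3. *$\mathrm{ZF}+\mathrm{DC}+\mathrm{AC_{WO}}$ proves $\psi$ for all idemmultiple cardinalities of sets of reals.*

Thus every finite configuration of idemmultiple cardinals that is consistent with ZF can occur among sets of reals, in the presence of $\mathrm{DC}+\mathrm{AC_{WO}}$.

**Theorem D.**

*(a) For quantifier-free $\psi$ without $+$, the following are equivalent: $\psi$ holds in all doubly ordered semigroups; ZF proves $\psi$ for all nonzero cardinals; $\mathrm{ZF}+\mathrm{DC}+\mathrm{AC_{WO}}$ proves $\psi$ for all infinite sets of reals. The set of these formulas is decidable.*

*(b) The set of formulas satisfying the conditions of Theorem C is $\Sigma^0_1$-complete, even when restricted to Horn formulas without $\le^*$.*

To my knowledge, all four theorems are new. We do not classify addition for cardinals that are not idemmultiple. We also do not address the additional feature of [Kr1, Theorem 5.9], where the sets are the principal ideals of a Boolean algebra of reals.

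Several ingredients come from elsewhere. We use the indiscernibles of Ehrenfeucht and Mostowski [EM]. The preservation of choice principles follows [J1, Theorem 8.9] and [Ka2, Ka3]. Representing a semigroup by subsets of another semigroup, as a step toward representing it by products, is an idea of Trnková [T]; see [AK] for ordered semigroups. The tiling argument is inspired by undecidability proofs of Gimbert [G] and Knudstorp [Kn].

## 2. Proof of Theorem B

We construct in $V$ a group acting on a set $\Omega$, and attach a Cohen real to each point of $\Omega$. Each point has a *type* in an elementary extension of $L$. The type records which translations in the group move the point.

### 2.1. Stretching the semilattice

Fix an ordered field $\Lambda$ in which every set of size at most $\kappa$ is bounded. For example, take $\mathbb Q(\xi_\alpha:\alpha<\kappa^+)$, with each $\xi_\alpha$ above the field generated by its predecessors.

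Let $H$ be the automorphism group of the linear order $(\Lambda,<)$, and let $H_\mu$ be the pointwise stabilizer of $(-\infty,\mu]$. Piecewise linear maps show that
$$\text{for all }\mu,\nu\in\Lambda\text{ there is }h\in H_\mu\text{ with }h\nu\le\mu+1.\tag{1}$$

Regard $L$ as a structure with a symbol for each of its elements, finitary operations and finitary relations.

**Lemma 1.** *There are an elementary extension $K$ of $L$, an action of $H$ on $K$ by automorphisms, and an increasing family $(K_\mu)_{\mu\in\Lambda}$ with union $K$, such that:*

* *$L\subseteq K_\mu$, and $K_\mu$ has an upper bound in $K$;*
* *$hK_\mu=K_{h\mu}$ for $h\in H$, and $H_\mu$ fixes $K_\mu$ pointwise.*

*Proof.* Add constants $g_\lambda$ for $\lambda\in\Lambda$. Extend the theory of $L$ by axioms saying that these are order indiscernibles, and that
$$t(g_{\lambda_1},\dots,g_{\lambda_n})\le g_\lambda$$
for every term $t$ of the language of $L$ and all $\lambda_1,\dots,\lambda_n<\lambda$.

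A finite set of these axioms mentions finitely many terms. Using finite joins, choose $e_0,e_1,\ldots\in L$ so that $e_j$ is above the values of those terms at all tuples from $\{e_i:i<j\}$. By Ramsey's theorem, a subsequence satisfies the finitely many indiscernibility requirements. So the theory has a model by compactness.

Let $K$ be the substructure generated by the $g_\lambda$. It is elementary, since the language contains Skolem functions. Let $K_\mu$ be generated by $\{g_\lambda:\lambda\le\mu\}$. By indiscernibility,
$$h\bigl(t(g_{\lambda_1},\dots,g_{\lambda_n})\bigr)=t(g_{h\lambda_1},\dots,g_{h\lambda_n})$$
defines an action by automorphisms. The element $g_{\mu+1}$ bounds $K_\mu$, and the other assertions are immediate. ∎

For $A\subseteq L$, let $A^K$ be its interpretation in $K$. This set is $H$-invariant. Functions on $L$ extend to functions on $K$ that commute with $H$, and we keep the same names for them.

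For $a\in K$, put $\hat a=\{t\in K:a\not\le t\}$. Then
$$\widehat{a\vee b}=\hat a\cup\hat b,\qquad a\le b\iff\hat a\subseteq\hat b,\qquad h\hat a=\widehat{ha}.\tag{2}$$

### 2.2. The group action

Let $Z$ be the additive group of finitely supported functions $K\to\mathbb Z$. The group $H$ acts on it by $(hu)(t)=u(h^{-1}t)$. For $u\in Z$ and $U\subseteq K$, let $u|U\in Z$ agree with $u$ on $U$ and vanish elsewhere.

Fix an infinite cardinal $\Theta\ge2^{|L|}$. The set $D$ of *labels* consists of the formal expressions built from the disjoint union $K\sqcup Z\sqcup\Theta$ by repeatedly forming finite tuples $\langle d_1,\dots,d_n\rangle$. The group $H$ acts on $D$ entrywise, fixing $\Theta$ pointwise. Put
$$\Omega=\{(a,u,d)\in K\times Z\times D:\ u=u|\hat a\}.$$
The *type* of $x=(a,u,d)$ is $\tau(x)=a$. Every element of $K$ occurs as a type.

The group $\Gamma=Z\rtimes H$ acts on $\Omega$ by
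$$k\cdot(a,u,d)=(a,\ u+k|\hat a,\ d)\quad(k\in Z),\qquad h\cdot(a,u,d)=(ha,hu,hd)\quad(h\in H).$$
In particular, the *translations* $k\in Z$ change neither types nor labels.

Let $Z_\mu$ consist of those $k\in Z$ whose support consists of upper bounds of $K_\mu$. Then
$$k|\hat e=0\qquad(k\in Z_\mu,\ e\in K_\mu).\tag{3}$$
The subgroups $\Gamma_\mu=Z_\mu\rtimes H_\mu$ decrease as $\mu$ increases. They generate a filter $\mathcal F$ of subgroups, which is closed under intersections of size $\kappa$.

The filter is normal. For $h\in H$ we have $h\Gamma_\mu h^{-1}=\Gamma_{h\mu}$. For $k\in Z$, choose $\nu\ge\mu$ with $\operatorname{supp}k\subseteq K_\nu$. Then $k$ commutes with $\Gamma_\nu$, so $k\Gamma_\mu k^{-1}\supseteq\Gamma_\nu$.

Each $x\in\Omega$ mentions finitely many elements of $K$, counting the supports of the functions occurring in it. If they all lie in $K_\mu$, then $\Gamma_\mu$ fixes $x$, by (3) and Lemma 1.

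### 2.3. The symmetric extension

Let $\mathbb P$ be the forcing of finite partial functions $\Omega\times\omega\to2$, with the action $(\pi p)(\pi x,n)=p(x,n)$. Let $G$ be generic over $V$. Let $\mathrm{HS}$ be the class of hereditarily $\mathcal F$-symmetric names, and put $N=\mathrm{HS}^G$.

We use two standard facts [J2, Lemmas 14.37 and 15.51]. First, $p\Vdash\varphi(\dot x)$ iff $\pi p\Vdash\varphi(\pi\dot x)$. Second, $N$ is a transitive model of ZF with $V\subseteq N\subseteq V[G]$. Since $\mathbb P$ is ccc, alephs and cofinalities are preserved.

**Lemma 2.** *$N$ is closed under $\kappa$-sequences in $V[G]$, and satisfies $\mathrm{DC}_\kappa+\mathrm{AC_{WO}}$.*

*Proof.* We first show that for each name $\dot Y$ there is $\dot x\in\mathrm{HS}$ with
$$\Vdash\ \dot Y\cap N\ne\emptyset\ \to\ \dot x\in\dot Y.\tag{4}$$
Take a maximal antichain among the conditions that force some particular name from $\mathrm{HS}$ into $\dot Y$. It is countable, say $(p_n)$, with corresponding names $(\dot x_n)$. One $\Gamma_\mu$ fixes all the $p_n$ and $\dot x_n$. It therefore fixes
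$$\dot x=\{(q,\dot y):\ \exists n\,\exists r\ \ (r,\dot y)\in\dot x_n,\ q\le r,\ q\le p_n\}.$$
Thus $\dot x\in\mathrm{HS}$. Since $p_n\Vdash\dot x=\dot x_n$, we obtain (4).

Let $f:\kappa\to N$ be in $V[G]$. Applying (4) to names for the singletons $\{f(\alpha)\}$ gives a sequence in $V$ of names $\dot x_\alpha\in\mathrm{HS}$ with $\dot x_\alpha^G=f(\alpha)$. One $\Gamma_\mu$ fixes them all, so $f\in N$. Now $\mathrm{DC}_\kappa$ follows: the required sequence can be constructed using choice in $V[G]$, and it and its initial segments belong to $N$.

Finally, let $F\in N$ be a function on an ordinal $\gamma$ with nonempty values. Take a name $\dot F\in\mathrm{HS}$ fixed by $\Gamma_\mu$. By (4), choose $\dot x_\alpha\in\mathrm{HS}$ for $\alpha<\gamma$ such that
$$\Vdash\ \text{if }\dot F(\check\alpha)\text{ is defined and nonempty, then }\dot x_\alpha\in\dot F(\check\alpha).$$
Let $\Gamma_{\nu_\alpha}$ fix $\dot x_\alpha$. By (1), choose $h_\alpha\in H_\mu$ with $h_\alpha\nu_\alpha\le\mu+1$. Since $h_\alpha$ fixes $\dot F$, the name $h_\alpha\dot x_\alpha$ also has the displayed property. All the names $h_\alpha\dot x_\alpha$ are fixed by $\Gamma_{\mu+1}$, so they give a choice function in $N$. ∎

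Let $c_x$ be the Cohen real at coordinate $x\in\Omega$. These reals are forced to be distinct, and $\pi\dot c_x=\dot c_{\pi x}$. For $A\in\mathcal P(L)^V$, define
$$X_A=\{c_x:\tau(x)\in A^K\}.$$
The canonical names of these sets are $\Gamma$-invariant, so the whole family is in $N$. Clearly $X_{A\cup B}=X_A\cup X_B$, and $X_A\neq\emptyset$ when $A\neq\emptyset$.

### 2.4. The maps that exist

**Lemma 3.** *The following hold in $N$.*

1. *There is an injection $\Theta\times X_L\to X_L$ that maps $\Theta\times X_A$ into $X_A$ for every $A$.*
2. *$X_A\times X_B\approx X_{A\vee B}$.*
3. *If $A\preceq B$, then $X_A\le X_B$.*
4. *If $A\preceq^*B$, then $X_A\le^*X_B$.*

*Proof.* Fix any $\mu$. A $\Gamma_\mu$-invariant relation in $V$ between points of $\Omega$ and $\Theta$ induces, through $x\mapsto c_x$, a relation in $N$. So it suffices to give equivariant maps on points. Each map below commutes with $H$ by its definition. We check that it commutes with every $k\in Z_\mu$.

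(1) Use $(\theta,(a,u,d))\mapsto(a,u,\langle\theta,d\rangle)$. Translations do not affect labels.

(2) For $a\in A^K$ and $b\in B^K$, use
$$\bigl((a,u,d),(b,v,d')\bigr)\longmapsto\bigl(a\vee b,\ w,\ \langle a,b,r,d,d'\rangle\bigr),$$
where
$$w=u+v|(\hat b\setminus\hat a),\qquad r=(v-u)|(\hat a\cap\hat b).$$
This is injective, since $u=w|\hat a$ and $v=w|\hat b+r$. Translating both arguments by $k$ adds $k|(\hat a\cup\hat b)$ to $w$ and leaves $r$ unchanged. So the map is equivariant.

For the other direction, choose functions $\alpha,\beta$ on $L$ such that $\alpha(t)\in A$, $\beta(t)\in B$ and $t=\alpha(t)\vee\beta(t)$ for all $t\in A\vee B$. The corresponding statement holds in $K$. For $t\in(A\vee B)^K$, put $a=\alpha(t)$ and $b=\beta(t)$, and use
$$(t,w,d)\longmapsto\bigl((a,w|\hat a,d),(b,w|\hat b,d)\bigr).$$
This is injective and equivariant because $\hat t=\hat a\cup\hat b$. Now apply the Cantor–Bernstein theorem in $N$.

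(3) Choose $e\in L$ and a function $\beta$ on $L$ such that $\beta(a)\in B$ and $a\vee e=\beta(a)\vee e$ for all $a\in A$. For $a\in A^K$, put $b=\beta(a)$ and use
$$(a,u,d)\longmapsto\bigl(b,\ u|\hat b,\ \langle a,u|\hat e,d\rangle\bigr).$$
This is injective since $\hat a\subseteq\hat b\cup\hat e$. By (3), $k|\hat e=0$, so translating the argument leaves the new label unchanged. The sets $\hat a$ and $\hat b$ agree outside $\hat e$, so $k|\hat a=k|\hat b$. This gives equivariance.

(4) Choose $e\in L$ with $A\subseteq{\downarrow}(B\vee e)$. Use the partial map
$$(b,v,\langle a,w,d\rangle)\longmapsto\bigl(a,\ (v+w)|\hat a,\ d\bigr),$$
defined when $b\in B^K$, $a\in A^K$, $a\le b\vee e$ and $w\in Z$. It is equivariant, because $k$ vanishes on $\hat a\setminus\hat b\subseteq\hat e$. By elementarity, each $a\in A^K$ has a suitable $b\in B^K$. The point $(a,u,d)$ is then the image of $(b,0,\langle a,u,d\rangle)$. ∎

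By part (1), each $X_A$ is idemmultiple. Hence
$$X_{A\cup B}\le X_A\sqcup X_B\le2\times X_{A\cup B}\le X_{A\cup B},$$
which proves the assertion about sums.

### 2.5. A restriction on all maps

**Lemma 4.** *Let $f\in N$ be a partial function from $X_L$ to $X_L$. There is $e\in K$ such that*
$$f(c_y)=c_x\quad\Longrightarrow\quad\tau(x)\le\tau(y)\vee e.$$
*If $f$ is injective, then $e$ can be chosen so that $f(c_y)=c_x$ implies $\tau(x)\vee e=\tau(y)\vee e$.*

*Proof.* Let $\Gamma_\mu$ fix a name $\dot f$ for $f$, and let $e$ be an upper bound of $K_\mu$. Suppose that $p\in G$ forces that $\dot f$ is a function with $\dot f(\dot c_y)=\dot c_x$. Put $t=\tau(y)\vee e$, and suppose that $\tau(x)\not\le t$.

Let $k_n\in Z$ have value $n$ at $t$ and value $0$ elsewhere. Since $t\ge e$, we have $k_n\in Z_\mu$. For $z\in\Omega$ there are two cases.

* If $\tau(z)\le t$, then every $k_n$ fixes $z$. This applies to $y$.
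* If $\tau(z)\not\le t$, then the points $k_nz$ are pairwise distinct. This applies to $x$.

Let $F\subseteq\Omega$ be the finite set of coordinates mentioned in $p$. Choose $n\ne0$ such that $k_nz\notin F$ for every $z\in F$ of the second kind. Every coordinate shared by $p$ and $k_np$ is then fixed by $k_n$, so these conditions are compatible. A common extension forces
$$\dot c_x=\dot f(\dot c_y)=\dot c_{k_nx}.$$
This is impossible, as $k_nx\ne x$.

For injective $f$, apply the first assertion to $f$ and to $f^{-1}$, and take the join of the two elements obtained. ∎

If $X_A\le X_B$ in $N$, Lemma 4 gives $e\in K$ with $A^K\vee e\subseteq B^K\vee e$. The existence of such an $e$ is a first-order statement, so $A\preceq B$ by elementarity. Likewise, $X_A\le^*X_B$ gives $A^K\subseteq{\downarrow}(B^K\vee e)$ for some $e\in K$, and hence $A\preceq^*B$. This completes the proof of Theorem B. ∎

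## 3. Proof of Theorem A

### 3.1. Representing semigroups in semilattices

A *doubly ordered monoid* is a doubly ordered semigroup with an identity $1$, which is necessarily its least element. Any doubly ordered semigroup $S$ extends to such a monoid $S^1$: adjoin an identity strictly below $S$ in both orders.

**Lemma 5 (ZFC).** *For every doubly ordered monoid $M$ there are a semilattice $L$ and subsets $A_m\subseteq L$ $(m\in M)$, each containing $0$, such that:*

1. *$A_m\vee A_n=A_{mn}$.*
2. *If $m\le n$, then $A_m\subseteq A_n$. If $m\le^*n$, then $A_m\subseteq{\downarrow}A_n$.*
3. *For every $m\in M$ and $e\in L$ there is $a\in A_m$ such that, for all $n\in M$ and $b\in A_n$,*
$$a\vee e=b\vee e\ \Rightarrow\ m\le n,\qquad\qquad a\le b\vee e\ \Rightarrow\ m\le^*n.$$

*If $M$ is countable, then $L$ can be taken countable.*

*Proof.* A *stage* is a semilattice with subsets $A_m\ni0$ such that $A_m\vee A_n\subseteq A_{mn}$, and $A_m\subseteq A_n$ whenever $m\le n$. In a stage, call an element $a$ as in (3) an *$m$-witness over $e$*.

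We describe two ways to extend a stage $(L,(A_n))$ to a stage $(L',(A'_n))$ with $A_n\subseteq A'_n$. Both preserve all existing witnesses.

**Splitting.** Let $z\in A_{pq}$. Put $L'=L\times L$, and identify $L$ with the diagonal. Let $A'_n$ consist of the elements
$$(c\vee\varepsilon z,\ c\vee\eta z),\qquad\text{where }c\in A_k,\quad\varepsilon,\eta\in\{0,1\},\quad kp^\varepsilon q^\eta\le n.$$
Here $0z=0$ and $1z=z$.

The join of elements with data $(c,k,\varepsilon,\eta)$ and $(c',k',\varepsilon',\eta')$ has data
$$(c\vee c',\ kk',\ \max(\varepsilon,\varepsilon'),\ \max(\eta,\eta')).$$
Omitting a factor cannot increase a product in $M$, so $A'_n\vee A'_{n'}\subseteq A'_{nn'}$. Thus we have a stage. In it,
$$z=(z,0)\vee(0,z)\in A'_p\vee A'_q.$$

Every $b'\in A'_n$ has at least one coordinate in $A_n$. If $\varepsilon=0$ or $\eta=0$, one coordinate is $c\in A_k\subseteq A_n$. Otherwise both coordinates are $c\vee z\in A_{kpq}\subseteq A_n$. The projection to such a coordinate preserves joins and is the identity on $L$. Applying it to $a\vee e=b'\vee e$, or to $a\le b'\vee e$, shows that old witnesses remain witnesses.

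**Covering.** Let $z\in A_p$ and $p\le^*q$. Put $L'=L\times\{0,1\}$, and identify $L$ with $L\times\{0\}$. Define
$$A'_n=(A_n\times\{0\})\ \cup\ \{(c\vee z,1):c\in A_k,\ kq\le n\}.$$
This is a stage, by the same computation of joins. The element $(z,1)\in A'_q$ lies above $z$.

Let $a$ be an old $m$-witness over $e\in L$. We need only test it against a new element $b'=(c\vee z,1)\in A'_n$, where $c\in A_k$ and $kq\le n$. The equation $a\vee e=b'\vee e$ fails in the last coordinate. If $a\le b'\vee e$, then $a\le(c\vee z)\vee e$ in $L$. Since $c\vee z\in A_{kp}$, this gives
$$m\le^*kp\le^*kq\le n.$$
So old witnesses are preserved.

Moreover, $(z,1)$ is a $q$-witness over every $e\in L$. Indeed, suppose that $b'\in A'_n$ and $(z,1)\le b'\vee e$. Then $b'$ has last coordinate $1$, so $q\le kq\le n$ for some $k$.

**Iteration.** The union of a chain of these extensions is a stage, and witnesses are preserved in the union. Start with $L=\{0\}$ and $A_m=\{0\}$.

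In one *round*, list all splitting and covering tasks $(z,p,q)$ available at the start of the round. Perform them successively, taking unions at limits. Perform $\omega$ rounds and take the union.

Splitting ensures (1), and covering ensures (2). The covering tasks $(0,1,m)$ occur in every round and ensure (3). If $M$ is countable, every stage is countable. ∎

### 3.2. Realizing the monoid and its subsets

Let $M\in V$ be a doubly ordered monoid. Apply Lemma 5, and build the model $N$ of Section 2 from the resulting $L$. Put $Y_m=X_{A_m}$. For nonempty $J\subseteq M$ in $N$, not necessarily in $V$, put $Y_J=\bigcup_{m\in J}Y_m$. Write $JJ'=\{mn:m\in J,\ n\in J'\}$.

**Lemma 6.** *In $N$, the sets $Y_J$ are infinite and idemmultiple, and:*

1. *$Y_J\times Y_{J'}\approx Y_{JJ'}$.*
2. *$Y_J\le Y_{J'}\iff Y_J\subseteq Y_{J'}\iff\forall m\in J\ \exists n\in J'\ \ m\le n$.*
3. *$Y_J\le^*Y_{J'}\iff\forall m\in J\ \exists n\in J'\ \ m\le^*n$.*

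*Proof.* Witnesses over $0$ show that $m\mapsto A_m$ is injective, so $|M|\le\Theta$. Lemma 3(1) gives $\Theta\times Y_J\le Y_J$. Thus $Y_J$ is infinite and idemmultiple. It also follows that the disjoint sum of a family of at most $\Theta$ sets $Y_m$, with repetitions allowed, is equipotent with its union.

By Lemmas 3 and 5 and $\mathrm{AC_{WO}}$, we can choose bijections $Y_m\times Y_n\to Y_{mn}$ for all $m,n$, and partial surjections $Y_n\to Y_m$ for all $m\le^*n$. Taking disjoint sums proves (1) and the right-to-left implication in (3). The right-to-left implications in (2) are immediate.

For the converses, choose in $V$ functions $w_m:L\to A_m$ such that $w_m(e)$ is an $m$-witness over $e$.

Suppose that $Y_J\le Y_{J'}$. Apply Lemma 4 to an injection, obtaining $e\in K$. Given $m\in J$, consider a point of type $w_m(e)\in A_m^K$. Its image has a type $b\in A_n^K$ for some $n\in J'$, and $w_m(e)\vee e=b\vee e$. If $m\not\le n$, this contradicts elementarity, because
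$$L\models\ \forall e\ \forall b\in A_n\ \ w_m(e)\vee e\ne b\vee e.$$
Hence $m\le n$.

If $Y_J\le^*Y_{J'}$, apply Lemma 4 to a partial surjection and take a preimage instead. This gives $w_m(e)\le b\vee e$ with $b\in A_n^K$ and $n\in J'$. Elementarity then gives $m\le^*n$. ∎

### 3.3. Conclusion

Fix a countable atomless Boolean algebra $\mathbb B\in V$. Let $M_0$ be the set of finite subsets of $\mathbb B$ containing $0$. It is a doubly ordered monoid with product $m\vee n$, order $\subseteq$, and preorder $m\subseteq{\downarrow}n$.

Apply Section 3.2 to $M=S^1\times M_0$, with the coordinatewise structure. By Lemma 6 for singletons, $(Y_{(s,1)})_{s\in S}$ realizes $S$.

Now let $T$ be any countable doubly ordered semigroup of $N$. In $V[G]$, apply Lemma 5 to $T^1$. The resulting countable semilattice embeds into a countable field of sets by $a\mapsto\{t:a\not\le t\}$. Every nontrivial countable Boolean algebra embeds into $\mathbb B$. We therefore obtain sets $B_s\subseteq\mathbb B$ containing $0$, for $s\in T$, such that
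$$B_s\vee B_t=B_{st},\qquad B_s\subseteq B_t\iff s\le t,\qquad B_s\subseteq{\downarrow}B_t\iff s\le^*t.$$
The left-to-right implications use witnesses over $0$.

The relation $\{(s,b):b\in B_s\}$ is a countable subset of $N$, so it belongs to $N$ by Lemma 2. In $N$, put
$$J_s=\{(1,m):m\in M_0,\ m\subseteq B_s\}.$$
Then $J_sJ_t$ is a $\le$-cofinal subset of $J_{st}$, so $Y_{J_sJ_t}=Y_{J_{st}}$. For $J=J_s$ and $J'=J_t$, the last conditions of Lemma 6(2) and (3) say exactly that $B_s\subseteq B_t$ and $B_s\subseteq{\downarrow}B_t$, respectively. Hence $(Y_{J_s})_{s\in T}$ realizes $T$. This proves Theorem A. ∎

## 4. Proof of Theorem C

We need a converse to Theorem B.

**Lemma 7 (ZF).** *If a quantifier-free formula $\varphi$ in $\{+,\cdot,\le,\le^*\}$ is satisfied by idemmultiple cardinals, then it is satisfiable in a cone algebra.*

*Proof.* For each subterm $t$ of $\varphi$, take a set $W_t$ whose cardinal is the value of $t$. Make these finitely many sets pairwise disjoint.

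Each $W_t$ is idemmultiple, so it has self-injections $j_0,j_1$ with disjoint ranges. The map $(n,w)\mapsto j_1^n(j_0(w))$ shows that
$$\omega\times W_t\le W_t.\tag{5}$$

On $W=\bigcup_tW_t$, fix the following finitely many partial operations.

* For each subterm $st$: a bijection $W_s\times W_t\to W_{st}$, and the two coordinates of its inverse.
* For each subterm $s+t$: injections of $W_s$ and $W_t$ whose ranges partition $W_{s+t}$, and their inverses.
* Whenever $W_s\le W_t$: an injection and its inverse.
* Whenever $W_s\le^*W_t$: a partial surjection from $W_t$ onto $W_s$.

Let $[F]$ be the closure of $F\subseteq W$ under these operations. The sets $[F]$ with $F$ finite form a semilattice $L$ under inclusion, with $[F]\vee[F']=[F\cup F']$. Put
$$A_t=\{[\{w\}]:w\in W_t\}.$$
The chosen operations give $A_{st}=A_s\vee A_t$ and $A_{s+t}=A_s\cup A_t$. They also give $A_s\subseteq A_t$ when $W_s\le W_t$, and $A_s\subseteq{\downarrow}A_t$ when $W_s\le^*W_t$.

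For the converses, fix $e=[F]$ with $F$ finite. Enumerate as $(f_i)_{i\in\omega}$ the unary partial functions defined by terms in the chosen operations with parameters from $F$. No choice is needed, since the alphabet is finite.

Suppose that $A_s\vee e\subseteq A_t\vee e$. For each $x\in W_s$ there is $y\in W_t$ with $[F\cup\{x\}]=[F\cup\{y\}]$. So there is a pair $(i,j)$ with $f_i(x)\in W_t$ and $f_j(f_i(x))=x$. Take the lexicographically least such pair. Then $x\mapsto(j,f_i(x))$ injects $W_s$ into $\omega\times W_t$. By (5), $W_s\le W_t$.

Suppose that $A_s\subseteq{\downarrow}(A_t\vee e)$. Then the range of the partial map $(j,y)\mapsto f_j(y)$ on $\omega\times W_t$ contains $W_s$. By (5), $W_s\le^*W_t$.

Thus every atomic subformula of $\varphi$ has the same truth value in $C(L)$ as for the given cardinals. ∎

Given $\psi$, we can effectively write a first-order sentence $\sigma_\psi$, with one unary predicate for each variable of $\psi$, saying: "this is a semilattice, and the given subsets falsify $\psi$ in its cone algebra". By Gödel's completeness theorem, condition (1) of Theorem C holds exactly when $\sigma_\psi$ is refutable.

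If it is refutable, then ZF verifies the refutation and proves that $\sigma_\psi$ has no model. Lemma 7, applied to $\neg\psi$, gives (2). Clearly (2) implies (3).

Assume (3). By Theorem B, any model of $\sigma_\psi$ yields a counterexample to $\psi$ among idemmultiple sets of reals in a symmetric extension satisfying $\mathrm{DC}+\mathrm{AC_{WO}}$. Expressed through the forcing relation, this argument takes place in ZFC. So ZFC proves that $\sigma_\psi$ has no model, and hence proves the $\Sigma^0_1$ sentence "$\sigma_\psi$ is refutable". ZF and ZFC have the same arithmetical consequences, so this sentence is true by our soundness assumption. This gives (1). ∎

## 5. Proof of Theorem D

### 5.1. Multiplication

ZF proves the axioms of doubly ordered semigroups for nonzero cardinals. So the first condition in (a) implies the second, and the second implies the third.

If the third holds, then by Theorem A, ZFC proves that $\psi$ holds in every doubly ordered semigroup. Completeness and $\Sigma^0_1$-soundness, as above, give the first condition.

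For decidability, it suffices to treat a clause asserting that finitely many inequalities imply a disjunction of inequalities. Identify terms in $r$ variables with nonzero vectors in $\mathbb N^r$. Write $u\sqsubseteq v$ if $v$ can be obtained from $u$ by steps of two kinds:

* adding a vector in $\mathbb N^r$;
* replacing $w+s$ by $w+t$, where $w\in\mathbb N^r$ and $s\le t$ is a hypothesis.

Define $\sqsubseteq^*$ in the same way, also allowing the hypotheses $s\le^*t$.

The quotient by mutual $\sqsubseteq$ is a doubly ordered semigroup satisfying the hypotheses. Every inequality true in it follows from the hypotheses and the axioms. Hence the clause is valid exactly when one of its conclusions holds there.

Steps of the first kind can be moved to the beginning. So $u\sqsubseteq v$ exactly when the reversed replacement rules lead from $v$ to a vector that is coordinatewise at least $u$. This is the coverability problem for Petri nets, which is decidable [KM]. The same applies to $\sqsubseteq^*$. This proves (a).

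### 5.2. Addition and multiplication

The set in (b) is recursively enumerable, by Section 4. To construct counterexamples in cone algebras, we use the following lemma.

**Lemma 8.** *For every semilattice $L$ there are a semilattice $\widetilde L$ and a map $A\mapsto\widetilde A\subseteq\widetilde L$, defined on the subsets of $L$ containing $0$, which preserves $\cup$ and $\vee$ and satisfies $\widetilde A\preceq\widetilde B\iff A\subseteq B$.*

*Proof.* Let $\widetilde L$ consist of the finitely supported functions $\omega\to L$, with pointwise join. Let $\ell(f)$ be the last nonzero value of $f$, with $\ell(0)=0$. Put $\widetilde A=\ell^{-1}(A)$. Unions and inclusions are clearly preserved.

We have $\ell(f\vee g)\in\{\ell(f),\ell(g),\ell(f)\vee\ell(g)\}$. Since $0\in A\cap B$, this gives $\widetilde A\vee\widetilde B\subseteq\widetilde{A\vee B}$.

Conversely, let $\ell(f)=a\vee b$ with $a\in A$ and $b\in B$. If $a$ or $b$ is $0$, write $f=0\vee f$ or $f=f\vee0$. Otherwise, replace the last nonzero value of $f$ by $a$ and by $b$, respectively. This gives elements of $\widetilde A$ and $\widetilde B$ whose join is $f$.

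Finally, suppose that $\widetilde A\vee e\subseteq\widetilde B\vee e$, and let $0\ne a\in A$. Let $f$ have the single nonzero value $a$, at a position beyond the support of $e$. Any $g$ with $g\vee e=f\vee e$ has $\ell(g)=a$. Hence $a\in B$. ∎

Let $\Sigma$ be a finite set, and let $R_1,R_2\subsetneq\Sigma^2$. A *tiling* is a map $\chi:\mathbb Z^2\to\Sigma$ such that, for all $i,j$,
$$(\chi(i,j),\chi(i+1,j+1))\in R_1,\qquad(\chi(i,j+1),\chi(i+1,j))\in R_2.\tag{6}$$
On each of the two cosets of the lattice generated by $(1,1)$ and $(1,-1)$, this is the usual domino problem. Nonexistence of a tiling is therefore $\Sigma^0_1$-complete, by Berger's theorem [B]. By compactness, a tiling exists if some colouring of $\mathbb N^2$ satisfies (6).

Use variables $E_p,F_p,E'_p,F'_p$ and $C^c_{p,q}$, where $c\in\Sigma$ and the subscripts are read modulo $2$. Let $\psi$ be the Horn formula with hypotheses
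$$E_pF_p\le E_pF_{p+1},\qquad E'_qF'_q\le E'_qF'_{q+1},\qquad E_pE'_q\le\sum_{c\in\Sigma}C^c_{p,q}\tag{7}$$
for all $p,q$, and conclusion
$$E_0E_1F_0E'_0E'_1F'_0\ \le\ \sum_{p,q}F_pF'_q\Bigl(\sum_{(c,d)\notin R_1}C^c_{p,q}C^d_{p+1,q+1}+\sum_{(c,d)\notin R_2}C^c_{p,q+1}C^d_{p+1,q}\Bigr).\tag{8}$$
We show that $\psi$ holds in all cone algebras exactly when there is no tiling.

**Suppose there is no tiling.** Let subsets of a semilattice satisfy (7) in its cone algebra. Choose one $e$ that works for all the hypotheses, and replace each subset $A$ by $A\vee e$. This does not change its class in the cone algebra, and it turns (7) into literal inclusions.

Take an element
$$z=e_0\vee e_1\vee f_0\vee e'_0\vee e'_1\vee f'_0$$
of the left side of (8), with each entry in the corresponding set. By (7), we can recursively choose $e_i\in E_i$ and $f_i\in F_i$ with
$$e_i\vee f_i=e_{i+2}\vee f_{i+1}.$$
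Then $e_i\vee e_{i+1}\vee f_i$ does not depend on $i$. Do the same with primes. For all $i,j\in\mathbb N$ we obtain
$$z=f_i\vee f'_j\vee(e_i\vee e'_j)\vee(e_{i+1}\vee e'_{j+1})=f_i\vee f'_j\vee(e_i\vee e'_{j+1})\vee(e_{i+1}\vee e'_j).$$
By (7), choose $\chi(i,j)$ with $e_i\vee e'_j\in C^{\chi(i,j)}_{i,j}$. This colouring violates (6) at some $(i,j)$. One of the two expressions for $z$ then places $z$ in the right side of (8). So $\psi$ holds.

**Suppose $\chi$ is a tiling.** By Lemma 8, it suffices to find subsets of a semilattice, all containing $0$, for which (7) holds and (8) fails as literal inclusions.

Use the semilattice $(\mathcal P(\mathbb Z\sqcup\mathbb Z'),\cup)$, where $\mathbb Z'=\{j':j\in\mathbb Z\}$ is a second copy of $\mathbb Z$. With congruences taken modulo $2$, put
$$E_p=\{\emptyset\}\cup\{\{i\}:i\equiv p\},$$
$$F_p=\{\mathbb Z\setminus\{i,i+1\}:i\equiv p\}\cup\{U\subseteq\mathbb Z:|\mathbb Z\setminus U|\ge3\}.$$
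Define $E'_q$ and $F'_q$ in the same way on $\mathbb Z'$, and put
$$C^c_{p,q}=E_p\cup E'_q\cup\{\{i,j'\}:i\equiv p,\ j\equiv q,\ \chi(i,j)=c\}.$$

The third inclusion in (7) is immediate. For the first, let $U\in E_p\vee F_p$. It omits at least one integer.

* If it omits at least three, then $U\in F_{p+1}$.
* If it omits exactly two, choose $i\in U$ with $i\equiv p$. Then $U=\{i\}\cup(U\setminus\{i\})\in E_p\vee F_{p+1}$.
* If it omits exactly one, then $U=\{i\}\cup(\mathbb Z\setminus\{i,i+1\})$ for some $i\equiv p$. Hence $U=\{i+2\}\cup(\mathbb Z\setminus\{i+1,i+2\})\in E_p\vee F_{p+1}$.

The second inclusion in (7) has the same proof.

The whole set $\mathbb Z\sqcup\mathbb Z'$ belongs to the left side of (8). Suppose it belongs to a summand on the right, with indices $p,q,c,d$. The two $C$-factors together contribute at most two points from each copy of $\mathbb Z$. So the $F$-factors must contribute $\mathbb Z\setminus\{i,i+1\}$ and $\mathbb Z'\setminus\{j',(j+1)'\}$, with $i\equiv p$ and $j\equiv q$.

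Parity now determines the contributions of the $C$-factors. In a summand of the first kind, they are $\{i,j'\}$ and $\{i+1,(j+1)'\}$. In a summand of the second kind, they are $\{i,(j+1)'\}$ and $\{i+1,j'\}$. By (6), this gives $(c,d)\in R_1$ or $(c,d)\in R_2$, respectively, contrary to the range of summation. Thus (8) fails.

This proves (b) and completes the proof of Theorem D. ∎
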